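\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Explicit existence and nonexistence thresholds for screened Hartree energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the volume-constrained shape optimization problem for the screened Hartree energy has a solution for every charge $q\le 18.4$, and has none for $q\ge 63$. We also show that its isoperimetric profile equals $\kappa\sqrt q+O(1/q)$, where $\kappa$ is the best constant in an interpolation inequality. Finally, we extend nonexistence at large charge to every dimension and to Riesz kernels with exponent up to and slightly beyond $2$.
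\end{abstract}

\maketitle

\section{Introduction}

For an open set $\Omega\subset\R^3$ of finite measure and a \emph{charge} $q>0$, let
\[
E_q(\Omega)=\inf\left\{\int_\Omega|\nabla u|^2\,dx+\frac q2D(u^2,u^2)\,:\,u\in H^1_0(\Omega),\ \int_\Omega u^2\,dx=1\right\},
\]
where
\[
D(f,g)=\int_{\R^3}\int_{\R^3}\frac{f(x)g(y)}{|x-y|}\,dx\,dy .
\]
This paper concerns the problem
\begin{equation}\label{eq:main}
J(q):=\inf\left\{E_q(\Omega)\,:\,\Omega\subset\R^3\text{ open},\ |\Omega|=|B_1|\right\},
\end{equation}
with $B_1$ the unit ball. The Dirichlet term favors a single round set, and the Coulomb term favors many distant ones.

Mazzoleni, Muratov and Ruffini \cite{MMuR} proposed \eqref{eq:main} as a model for a charge qubit and proved that it has a solution for small $q$. For small $q$ the solution is now known to be the ball, see Topaloglu \cite{T} and the references therein. In the opposite regime, Mazzoleni, Moraschi and Ruffini \cite{MMoR} adapted the method of Lu and Otto \cite{LO} to show that there is no solution once $q$ exceeds some universal constant. They also proved that $J(q)$ is comparable to $\sqrt q$ for $q\ge1$. These results give no numerical value for either threshold.

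Much more is known for the Gamow liquid drop model, in which the perimeter is the cohesive term. An explicit nonexistence threshold is due to Frank, Killip and Nam \cite{FKN}, and an explicit existence range to Frank and Nam \cite{FN}. Chodosh and Gianocca \cite{CG} recently closed the gap between the two. Our main result gives explicit thresholds for \eqref{eq:main}.

\begin{theorem}\label{thm:main}
Problem \eqref{eq:main} has no solution if $q\ge63$. It has a solution if $0<q\le18.4$.
\end{theorem}

In particular, the optimal nonexistence threshold lies between $18.4$ and $63$. The proof of nonexistence has three parts.
\begin{itemize}
\item[-] We split a minimizer across a slab by a partition of unity and average over all slabs. The averaging is taken from \cite{FKN}. A version with smooth cut-offs was used for the Thomas--Fermi--Dirac--von Weizs\"acker energy in \cite{FNV}.
\item[-] The two pieces overlap, so their total volume is too large. For this reason partitions of unity are avoided in \cite{MMoR}. However, the excess volume integrated over all positions of the slab is exactly $|B_1|$ times its width, whatever the shape of the minimizer. It can therefore be removed by a dilation, and we need neither a Caccioppoli inequality nor a geometric argument.
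\item[-] The cost of the dilation depends on how fast $J$ grows. We show that $J(q)/\sqrt q$ attains its minimum. Together with the concavity of $J$, this bounds the growth from below, although the value of the minimum is unknown.
\end{itemize}
The existence proof follows the scaling argument of \cite{FN}. Here there are two constraints, and mass and volume may split in different proportions.

\begin{remark}
We do not obtain the sharp threshold. By analogy with \cite{CG}, one expects that the ball is optimal until two distant equal balls do better, and that no solution exists afterwards. With the test function of Appendix~\ref{app:balls} in place of the true ground state, the crossing occurs at $q\approx20.4$. This is only a heuristic value. We do not prove that the charges admitting a solution form an interval, nor that solutions are balls for all $q\le18.4$.
\end{remark}

Our second result replaces the two-sided estimate of \cite{MMoR} with an asymptotic formula.

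\begin{theorem}\label{thm:profile}
There exist $\kappa\in[\pi,70/\sqrt{143}]$, $q_0\in(0,60)$ and $C>0$ such that
\[
\kappa\sqrt q\le J(q)\le\kappa\sqrt q+\frac Cq\qquad\text{for all }q\ge q_0 .
\]
The lower bound holds for all $q>0$, with equality at $q=N^{4/3}q_0$ for every integer $N\ge1$. Moreover, $\kappa$ is the largest constant such that
\begin{equation}\label{eq:interp}
\kappa^2\left(\int_{\R^3}u^2\,dx\right)^3\le2\,\frac{|\{u\ne0\}|}{|B_1|}\,D(u^2,u^2)\int_{\R^3}|\nabla u|^2\,dx\qquad\text{for all }u\in H^1(\R^3),
\end{equation}
and equality in \eqref{eq:interp} is attained by a nonzero function.
\end{theorem}

We also show that $J(q)$ is always realized by finitely many droplets at infinite mutual distance, and that their number is of order $q^{3/4}$ for large $q$ (Propositions~\ref{prop:dec} and~\ref{prop:number}). For the liquid drop model, the existence of an optimal droplet is due to Frank and Lieb \cite{FL}, and such decompositions to Kn\"upfer, Muratov and Novaga \cite{KMN}.

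Finally, the slicing argument is not tied to the Coulomb kernel.

\begin{theorem}\label{thm:riesz}
For every $d\ge2$ there is $\alpha_d>2$ with the following property. Let $0<\alpha<\min\{d,\alpha_d\}$, and consider \eqref{eq:main} in $\R^d$ with the kernel $|x-y|^{-\alpha}$. Then there is $\overline q(d,\alpha)$ such that the problem has no solution for $q>\overline q(d,\alpha)$.
\end{theorem}

In the plane this covers every Riesz kernel. The proof is modeled on that of \cite{FN}, which treats the liquid drop model with $\alpha\le2$. See \cite{MPR} for the status of larger exponents in that model.

\subsection{Organization of the paper}
Sections~\ref{sec:non} and~\ref{sec:ex} contain the two halves of Theorem~\ref{thm:main}. Theorem~\ref{thm:profile} is proved in Section~\ref{sec:profile}, and Theorem~\ref{thm:riesz} in Section~\ref{sec:riesz}. The appendices contain the energy estimate for unions of balls, an elementary inequality, and the continuity of minimizers.

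\section{Proof of Theorem~\ref{thm:main}: nonexistence}\label{sec:non}

For $u\in H^1(\R^3)$ we write
\[
T(u)=\int|\nabla u|^2,\quad W(u)=D(u^2,u^2),\quad M(u)=\int u^2,\quad V(u)=\frac{|\{u\ne0\}|}{|B_1|},
\]
and $\F(u)=T(u)+\frac12W(u)$. The functional $W$ is continuous on $H^1(\R^3)$. The Faber--Krahn inequality reads
\begin{equation}\label{eq:FK}
T(u)\ge\pi^2V(u)^{-2/3}M(u).
\end{equation}
We first restate the problem in terms of functions.

\begin{lemma}\label{le:relax}
For every $q>0$,
\begin{equation}\label{eq:relax}
J(q)=\inf\left\{T(u)+\tfrac q2W(u)\,:\,u\in H^1(\R^3),\ M(u)=1,\ V(u)\le1\right\}.
\end{equation}
Problem \eqref{eq:main} has a solution if and only if this infimum is attained.
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. For the converse, recall that $u\in H^1_0(\Omega)$ whenever the quasi-continuous representative of $u\in H^1(\R^3)$ vanishes quasi-everywhere outside the open set $\Omega$ \cite[Theorem 3.3.42]{HP}. After an arbitrarily small rescaling, a competitor in \eqref{eq:relax} has $V(u)<1$. Then $\{u\ne0\}$ lies in an open set of measure $|B_1|$, and \eqref{eq:relax} follows.

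The infimum defining $E_q(\Omega)$ is attained, because $H^1_0(\Omega)$ embeds compactly in $L^2(\Omega)$ when $|\Omega|<\infty$. So a solution of \eqref{eq:main} gives a minimizer of \eqref{eq:relax}. Conversely, a minimizer $u$ of \eqref{eq:relax} is continuous by Appendix~\ref{app:cont}. Hence $\{u\ne0\}$ is open, and any open set of measure $|B_1|$ containing it solves \eqref{eq:main}.
\end{proof}

We call a minimizer of \eqref{eq:relax} a \emph{$q$-minimizer}, and we set $J(0)=\pi^2$. As an infimum of nondecreasing affine functions, $J$ is concave and nondecreasing on $[0,\infty)$, and continuous on $(0,\infty)$.

For $m,v\ge0$ let
\[
e(m,v)=\inf\{\F(u)\,:\,M(u)=m,\ V(u)\le v\}.
\]
Thus $e(0,v)=0$, and $e(m,0)=+\infty$ if $m>0$. By scaling,
\begin{equation}\label{eq:scaling}
e(m,v)=m\,v^{-2/3}J(m\,v^{1/3})\qquad\text{for }m,v>0 .
\end{equation}
The function $e$ is nonincreasing in $v$. By \eqref{eq:scaling} it is lower semicontinuous on $[0,\infty)^2$. It is also subadditive:
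\begin{equation}\label{eq:sub}
e(m_1+m_2,v_1+v_2)\le e(m_1,v_1)+e(m_2,v_2).
\end{equation}
To see this, approximate two competitors by compactly supported ones, using cut-offs and restoring the masses, and translate them far apart.

If $\vartheta$ is Lipschitz, $u_1=u\cos\vartheta$ and $u_2=u\sin\vartheta$, then $M(u_1)+M(u_2)=M(u)$ and
\begin{equation}\label{eq:ims}
\begin{aligned}
T(u_1)+T(u_2)&=T(u)+\int|\nabla\vartheta|^2u^2,\\
W(u_1)+W(u_2)&=W(u)-2D(u_1^2,u_2^2).
\end{aligned}
\end{equation}
The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:slice}
Assume that a $q$-minimizer exists, and let $\theta\in[0,1]$ be such that
\begin{equation}\label{eq:growth}
J(\lambda q)\ge\lambda^\theta J(q)\qquad\text{for all }\lambda\ge1 .
\end{equation}
Then
\begin{equation}\label{eq:slice}
q^2\le\frac{16\pi^2}{3}(2-\theta)J(q).
\end{equation}
\end{proposition}

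\begin{proof}
Let $u$ be a $q$-minimizer, let $\beta=(2-\theta)/3$, and fix $\ell>0$.

\medskip
{\bf Step 1: A single cut.}
For $\nu\in\mathbb S^2$ and $t\in\R$ set
\[
\vartheta(x)=\frac\pi2\min\left\{1,\frac{(x\cdot\nu-t)_+}{\ell}\right\},\qquad
\Sigma=\{0<x\cdot\nu-t<\ell\},\qquad w=\frac{|\{u\ne0\}\cap\Sigma|}{|B_1|}.
\]
The functions $u_1,u_2$ in \eqref{eq:ims} satisfy $V(u_1)+V(u_2)\le1+w$. We apply \eqref{eq:sub} to $\sqrt q\,u_1$ and $\sqrt q\,u_2$, and then use \eqref{eq:scaling} and \eqref{eq:growth}:
\[
\sum_{j=1}^2\left(T(u_j)+\frac q2W(u_j)\right)\ge\frac{e(q,1+w)}{q}\ge(1+w)^{-\beta}J(q)\ge(1-\beta w)J(q).
\]
By \eqref{eq:ims} and the minimality of $u$, this gives
\begin{equation}\label{eq:onecut}
qD(u_1^2,u_2^2)\le\frac{\pi^2}{4\ell^2}\int_\Sigma u^2\,dx+\beta J(q)\,w .
\end{equation}

{\bf Step 2: Averaging.}
By Fubini's theorem, the integral in $t$ of the right-hand side of \eqref{eq:onecut} is at most $\frac{\pi^2}{4\ell}+\beta J(q)\ell$.

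For the left-hand side, let $a=\sin^2\vartheta(x)$ and $b=\sin^2\vartheta(y)$. Since $a(1-b)+b(1-a)\ge|a-b|$, symmetrizing in $x$ and $y$ gives
\[
D(u_1^2,u_2^2)\ge\frac12\iint\frac{u^2(x)u^2(y)}{|x-y|}\,|a-b|\,dx\,dy .
\]
As functions of $t$, $a$ and $b$ decrease from $1$ to $0$ and are translates of each other. Hence $\int_\R|a-b|\,dt=|(x-y)\cdot\nu|$, whose average over $\nu\in\mathbb S^2$ is $|x-y|/2$. As $M(u)=1$, we obtain
\[
\frac q4\le\frac{\pi^2}{4\ell}+\beta J(q)\ell .
\]
Minimizing over $\ell$ gives $q\le4\pi\sqrt{\beta J(q)}$, which is \eqref{eq:slice}.
\end{proof}

Assumption \eqref{eq:growth} always holds with $\theta=0$. By Appendix~\ref{app:balls},
\begin{equation}\label{eq:three}
J(q)\le21.85+0.3923\,q\qquad\text{for all }q>0 .
\end{equation}
So there is $Q<\infty$ such that no $q$-minimizer exists for $q>Q$. This already recovers the nonexistence theorem of \cite{MMoR}. To obtain a better exponent $\theta$, we describe how compactness can fail.

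\begin{lemma}\label{le:extract}
For all $m,v>0$ there is $u\ne0$ with $M(u)\le m$, $V(u)\le v$ and
\[
e(m,v)=\F(u)+e\big(m-M(u),v-V(u)\big).
\]
\end{lemma}

\begin{proof}
A minimizing sequence $(u_n)$ for $e(m,v)$ is bounded in $H^1(\R^3)$. H\"older's inequality gives $\int|u_n|^3\ge m^{3/2}(v|B_1|)^{-1/2}$. By \cite[Lemma I.1]{L}, a bounded sequence in $H^1(\R^3)$ which does not tend to zero in $L^3$ has, up to translations and a subsequence, a nonzero weak limit. So we may assume that $u_n\to u\ne0$ weakly in $H^1$, in $L^2_{\rm loc}$ and almost everywhere. By Fatou's lemma, $M(u)\le m$ and $V(u)\le v$.

Let $\vartheta=\frac\pi2\min\{1,(|x|/R-1)_+\}$ and $v_R=|\{u\ne0\}\cap B_R|/|B_1|$. Then
\[
M(u_n\sin\vartheta)\to m-M(u\cos\vartheta),\qquad\limsup_nV(u_n\sin\vartheta)\le v-v_R,
\]
again by Fatou's lemma. From \eqref{eq:ims} and the lower semicontinuity of $\F$ and $e$ we get
\[
e(m,v)+\frac{\pi^2m}{4R^2}\ge\F(u\cos\vartheta)+e\big(m-M(u\cos\vartheta),v-v_R\big).
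\]
Letting $R\to\infty$ proves the inequality $\ge$. The opposite one follows from \eqref{eq:sub}.
\end{proof}

\begin{proposition}\label{prop:dec}
For every $q>0$ there are nonzero functions $u_1,\dots,u_N$ whose masses $m_i=M(u_i)$ and volumes $v_i=V(u_i)$ satisfy
\[
\sum_im_i=q,\qquad\sum_iv_i\le1,\qquad\sum_i\F(u_i)=qJ(q),\qquad N\le\left(\frac{2J(q)}{\pi^2}\right)^{3/2}.
\]
Up to scaling, each $u_i$ is a $q_i$-minimizer, where $q_i=m_iv_i^{1/3}$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{le:extract} to $(q,1)$, and then repeatedly to the remaining mass and volume, as long as some mass is left. The remaining volume is then positive, because $e(q,1)$ is finite. After $k$ steps,
\[
e(q,1)=\sum_{i\le k}\F(u_i)+e\Big(q-\sum_{i\le k}m_i,\,1-\sum_{i\le k}v_i\Big).
\]
By \eqref{eq:sub}, for each $i\le k$,
\[
e(q,1)\le e(m_i,v_i)+e(q-m_i,1-v_i)\le\F(u_i)+e(q-m_i,1-v_i)\le e(q,1).
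\]
So equality holds throughout. In particular $\F(u_i)=e(m_i,v_i)$, which is the last claim.

The concavity of $J$ gives $e(sq,1)\ge s^2e(q,1)$ for $s\in[0,1]$. Using also \eqref{eq:FK}, we find
\[
\pi^2m_iv_i^{-2/3}\le\F(u_i)\le\left(1-\Big(1-\frac{m_i}q\Big)^2\right)qJ(q)\le2m_iJ(q).
\]
Thus $v_i\ge(\pi^2/(2J(q)))^{3/2}$. Since $\sum_iv_i\le1$, the procedure stops within the stated number of steps.
\end{proof}

\begin{proposition}\label{prop:droplet}
Let $\kappa=\inf_{q>0}J(q)/\sqrt q$. There is $q_0\in(0,60)$ such that $J(q_0)=\kappa\sqrt{q_0}$ and a $q_0$-minimizer $u_0$ exists. Moreover
\begin{equation}\label{eq:equi}
T(u_0)=\frac{q_0}2W(u_0)=\frac\kappa2\sqrt{q_0},\qquad q_0^{3/2}\le8\pi^2\kappa,
\end{equation}
and for all $q>0$ and all integers $N\ge1$,
\begin{equation}\label{eq:cosh}
J(q)\le\kappa\sqrt q\,\cosh\left(\frac23\log\frac nN\right),\qquad\text{where }n=\left(\frac q{q_0}\right)^{3/4}.
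\end{equation}
\end{proposition}

\begin{proof}
Since $J$ is continuous and $J\ge\pi^2$, the function $J(q)/\sqrt q$ has a minimum $\kappa'>0$ on $(0,Q]$. Take any $q>0$ and its decomposition from Proposition~\ref{prop:dec}. All the $q_i$ are at most $Q$. By \eqref{eq:scaling} and H\"older's inequality,
\[
qJ(q)=\sum_im_iv_i^{-2/3}J(q_i)\ge\kappa'\sum_im_i^{3/2}v_i^{-1/2}\ge\kappa'q^{3/2}.
\]
Hence $\kappa=\kappa'$. If $q$ realizes the minimum, equality holds above, so $J(q_i)=\kappa\sqrt{q_i}$ for every $i$. We take $q_0=q_1$.

We have $T(u_0)+\frac q2W(u_0)\ge\kappa\sqrt q$ for all $q>0$, with equality at $q_0$. Differentiating in $q$ gives the identities in \eqref{eq:equi}. At $q_0$, assumption \eqref{eq:growth} holds with $\theta=1/2$, so
\[
q_0^2\le8\pi^2J(q_0)=8\pi^2\kappa\sqrt{q_0}.
\]
This is the inequality in \eqref{eq:equi}. With \eqref{eq:three} it also gives $q_0^2\le79\,(21.85+0.3923\,q_0)$, whence $q_0<60$.

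Finally, \eqref{eq:sub} and \eqref{eq:scaling} imply
\begin{equation}\label{eq:copies}
J(q)\le N^{2/3}J(qN^{-4/3}).
\end{equation}
Testing the right-hand side with $u_0$ and using \eqref{eq:equi} gives \eqref{eq:cosh}.
\end{proof}

\begin{proof}[Proof of nonexistence in Theorem~\ref{thm:main}]
Suppose that a $q$-minimizer exists for some $q\ge63$. Then $n\ge1$ in \eqref{eq:cosh}, so there is an integer $N\ge1$ with $|\log(n/N)|\le\frac12\log2$. Since also $J(q)\ge\kappa\sqrt q$, we can write
\[
J(q)=\frac\kappa2\sqrt q\left(\tau+\frac1\tau\right)\qquad\text{with }1\le\tau\le2^{1/3}.
\]
We claim that \eqref{eq:growth} holds with $\theta=1/(1+\tau^2)$. The affine function
\[
L(\lambda)=\frac\kappa2\sqrt q\left(\tau+\frac\lambda\tau\right)=(1-\theta+\theta\lambda)J(q)
\]
satisfies $L(\lambda)\ge\lambda^\theta J(q)$. Moreover $L(1)=J(q)$ and $L(\tau^2)=\kappa\sqrt{\tau^2q}\le J(\tau^2q)$. By concavity, $J(\lambda q)\ge L(\lambda)$ for $1\le\lambda\le\tau^2$, which proves the claim in this range. For $\lambda\ge\tau^2$, since $\theta\le1/2$,
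\[
J(\lambda q)\ge\kappa\sqrt{\lambda q}=L(\tau^2)\left(\frac\lambda{\tau^2}\right)^{1/2}\ge\tau^{2\theta}J(q)\left(\frac\lambda{\tau^2}\right)^\theta=\lambda^\theta J(q).
\]
This proves the claim.

Now $\theta\ge1/(1+2^{2/3})>0.386$, so $\frac{16\pi^2}3(2-\theta)<85$. Proposition~\ref{prop:slice} and \eqref{eq:three} give
\[
q\le85\left(\frac{21.85}q+0.3923\right)\le85\left(\frac{21.85}{63}+0.3923\right)<62.9,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: existence}\label{sec:ex}

\begin{proposition}\label{prop:exist}
If $J(q)<(1+2^{2/3})\pi^2$, then a $q$-minimizer exists.
\end{proposition}

\begin{proof}
Let $u$ be given by Lemma~\ref{le:extract} with $(m,v)=(q,1)$. Set $s_1=M(u)/q$, $v_1=V(u)$, $s_2=1-s_1$ and $v_2=1-v_1$. If $s_1=1$, then $u/\sqrt q$ is a $q$-minimizer.

Otherwise all four numbers lie in $(0,1)$, and by \eqref{eq:scaling}
\[
J(q)\ge\sum_{i=1}^2s_iv_i^{-2/3}J\big(s_iv_i^{1/3}q\big).
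\]
By concavity, $J(\lambda q)\ge\pi^2+\lambda(J(q)-\pi^2)$ for $\lambda\in[0,1]$. Setting
\begin{equation}\label{eq:AB}
A=\sum_{i=1}^2s_iv_i^{-2/3},\qquad B=\sum_{i=1}^2s_i^2v_i^{-1/3},
\end{equation}
we obtain
\[
\pi^2(A-1)\le(J(q)-\pi^2)(1-B).
\]
As $A>1$, we must have $B<1$. By Lemma~\ref{le:AB}, $A-1\ge2^{2/3}(1-B)$. Hence $J(q)-\pi^2\ge2^{2/3}\pi^2$, against the assumption.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}]
For $q\le18.4$, estimate \eqref{eq:one} of Appendix~\ref{app:balls} gives
\[
J(q)\le\frac{21}2+\frac{350}{429}\cdot18.4<25.52<(1+2^{2/3})\pi^2=25.536\ldots
\]
We conclude by Proposition~\ref{prop:exist} and Lemma~\ref{le:relax}.
\end{proof}

\section{Asymptotics of the isoperimetric profile}\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $\kappa$, $q_0$ and $u_0$ be as in Proposition~\ref{prop:droplet}. The lower bound holds by the definition of $\kappa$. By \eqref{eq:cosh} it is an equality whenever $n$ is an integer. If $q\ge q_0$ and $k=\lfloor n\rfloor$, one of the choices $N=k$, $N=k+1$ gives
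\[
\left|\log\frac nN\right|\le\frac12\log\left(1+\frac1k\right)\le\frac1n .
\]
Thus $J(q)-\kappa\sqrt q\le C\sqrt q\,n^{-2}=Cq_0^{3/2}/q$.

Exchanging the infimum over $q$ with the one in \eqref{eq:relax}, we find
\[
\kappa^2=\inf\{2\,T(u)W(u)\,:\,M(u)=1,\ V(u)\le1\}.
\]
By scaling, $\kappa$ is the best constant in \eqref{eq:interp}, and by \eqref{eq:equi} equality holds for $u_0$. The test function of Appendix~\ref{app:balls} gives $\kappa^2\le21\cdot\frac{700}{429}=\frac{4900}{143}$. Finally, \eqref{eq:FK} and \eqref{eq:equi} give $\kappa\sqrt{q_0}\ge2\pi^2$. Therefore $8\pi^6\le\kappa^3q_0^{3/2}\le8\pi^2\kappa^4$, that is, $\kappa\ge\pi$.
\end{proof}

\begin{proposition}\label{prop:number}
There is a universal $C$ such that, for $q\ge60$, the number of droplets in Proposition~\ref{prop:dec} satisfies $q^{3/4}/C\le N\le Cq^{3/4}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:profile}, $J(q)\le C\sqrt q$, so the upper bound follows from Proposition~\ref{prop:dec}. By Theorem~\ref{thm:main}, $m_iv_i^{1/3}<63$ for every $i$. Hence, by \eqref{eq:FK} and convexity,
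\[
qJ(q)\ge\pi^2\sum_im_iv_i^{-2/3}\ge\frac{\pi^2}{63^2}\sum_im_i^3\ge\frac{\pi^2q^3}{63^2N^2},
\]
which gives the lower bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:riesz}}\label{sec:riesz}

Let $0<\alpha<d$ with $\alpha\le5/2$. We define $T,W,M,V,\F$ and $e$ in $\R^d$ with the kernel $|x-y|^{-\alpha}$. By the Hardy--Littlewood--Sobolev and Sobolev inequalities, $W$ is continuous on $H^1(\R^d)$. Formulas \eqref{eq:relax}, \eqref{eq:sub} and \eqref{eq:ims} hold with the same proofs, and a solution of the shape problem again yields a minimizer of \eqref{eq:relax}. The positive constants $c,C$ below depend only on $d$ and $\alpha$. They depend only on $d$ when $d\ge3$ and $2\le\alpha\le5/2$.

Let $u$ be a $q$-minimizer with $q\ge1$, and set
\[
N=q^{d/(d+2-\alpha)},\qquad U(x)=u(N^{-1/d}x).
\]
Then $U$ attains $F:=e(N,N)$. We have to bound $N$. Rescaling a competitor in amplitude and in space shows that
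\begin{equation}\label{eq:ab}
e(aN,bN)\ge a^2\min\{b^{-2/d},b^{-\alpha/d}\}\,F\qquad\text{for }0<a\le1,\ b>0 .
\end{equation}

\medskip
{\bf Step 1: $cN\le F\le CN$.}
By \eqref{eq:sub}, $e(\lfloor N\rfloor,N)\le\lfloor N\rfloor\,e(1,1)$, and \eqref{eq:ab} gives the upper bound.

For the lower bound we use a grid of cubes, as in \cite{MMoR}. For each cube $K$ of the unit grid let $m_K=\int_KU^2$ and $v_K=|\{U\ne0\}\cap K|\le1$. The Poincar\'e and Cauchy--Schwarz inequalities give $m_K\le\int_K|\nabla U|^2+v_Km_K$. Since $\sum v_K^2\le CN$ and $\sum m_K^2\le CW(U)$, summing over $K$ yields $N\le F+C\sqrt{NF}$. Hence $F\ge cN$.

\medskip
{\bf Step 2: Slicing.}
We cut $U$ as in Proposition~\ref{prop:slice}, with $\ell=1$. The two pieces have total volume at most $N+w$. Both exponents $2/d$ and $\alpha/d$ are at most $1$. So by \eqref{eq:sub}, \eqref{eq:ab} and Step~1, the total energy of the pieces is at least $F/(1+w/N)\ge F-Cw$. By \eqref{eq:ims},
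\[
D(U_1^2,U_2^2)\le C\int_\Sigma U^2\,dx+Cw .
\]
Integrating in $t$ and averaging in $\nu$ as before, we obtain
\begin{equation}\label{eq:rieszslice}
\iint U^2(x)U^2(y)|x-y|^{1-\alpha}\,dx\,dy\le CN .
\end{equation}
If $\alpha\le1$, the pairs with $|x-y|\ge1$ contribute at least $N^2-W(U)\ge N^2-CN$ to the left-hand side. Then $N\le C$, and we are done. From now on $\alpha>1$.

\medskip
{\bf Step 3: Nondegeneracy.}
For $x\in\R^d$ let
\[
\mu(r)=\int_{B_r(x)}U^2,\qquad\omega(r)=\frac{|\{U\ne0\}\cap B_r(x)|}{|B_1|}.
\]
We show that $\mu(1)\ge c$ whenever $x$ belongs to the essential support $S$ of $U$. This is a version of the nondegeneracy property of Alt and Caffarelli \cite{AC}.

Assume $\mu(1)\le1/2$, and let $\frac12\le r<R\le1$. Let $\vartheta$ vanish on $B_r(x)$, equal $\pi/2$ outside $B_R(x)$, and be affine in $|\cdot-x|$ in between. The function $U\sin\vartheta$ has mass at least $N-\mu(R)\ge N/2$ and volume at most $N-\omega(r)$. By \eqref{eq:ab} and Step~1,
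\[
\F(U\sin\vartheta)\ge F\left(1-\frac{\mu(R)}N\right)^2\left(1+\frac{\min\{2,\alpha\}}d\,\frac{\omega(r)}N\right)\ge F-C\mu(R)+c\,\omega(r).
\]
Comparing with \eqref{eq:ims}, we get
\begin{equation}\label{eq:nondeg}
T(U\cos\vartheta)+\omega(r)\le C(R-r)^{-2}\mu(R).
\end{equation}
Let $\sigma=(r+R)/2$. We use \eqref{eq:nondeg} for the pair $(r,\sigma)$ to bound the Dirichlet energy, and for the pair $(\sigma,R)$ to bound $\omega(\sigma)$. The Faber--Krahn inequality then gives
\[
\mu(r)\le C\omega(\sigma)^{2/d}(R-r)^{-2}\mu(R)\le C(R-r)^{-2-4/d}\mu(R)^{1+2/d}.
\]
So the numbers $\mu_k=\mu(\frac12+2^{-k-1})$ satisfy $\mu_{k+1}\le C^{k+1}\mu_k^{1+2/d}$. If $\mu_0=\mu(1)$ is smaller than a suitable $c$, this recursion forces $\mu_k\to0$. Then $\mu(1/2)=0$, and $x\notin S$.

\medskip
{\bf Step 4: Conclusion.}
Let $x\in S$ and $R\ge1$, and suppose that $\mu(R)<N$. Then every annulus $\{3k<|y-x|<3k+1\}$ with $k\ge1$ and $3k+2\le R$ contains a point $x_k\in S$. Otherwise $U$ would be the sum of two nonzero $H^1$ functions with disjoint supports. Their interaction is positive, so their energies would add up to less than $F$, contradicting \eqref{eq:sub}.

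The balls $B_1(x)$ and $B_1(x_k)$ are pairwise disjoint and contained in $B_R(x)$. By Step~3 we conclude that, in every case,
\[
\mu(R)\ge c\min\{R,N\}\qquad\text{for }x\in S,\ R\ge1 .
\]
Inserting $|z|^{1-\alpha}=(\alpha-1)\int_{|z|}^\infty R^{-\alpha}\,dR$ in \eqref{eq:rieszslice}, we obtain
\[
\int_1^NR^{1-\alpha}\,dR\le C .
\]
If $\alpha\le2$, this bounds $N$, which settles the case $d=2$ entirely. If $d\ge3$ and $2<\alpha\le5/2$, then $C=C(d)$, while the integral tends to $1/(\alpha-2)$ as $N\to\infty$. So $N$ is also bounded for $\alpha<\alpha_d:=2+\min\{1/2,1/C(d)\}$. \qed

\appendix

\section{Estimate for the energy of unions of balls}\label{app:balls}

Let $\varphi$ be the multiple of $(1-|x|^2)_+$ with $M(\varphi)=1$. Since $\int_0^1(1-r^2)^2r^2\,dr=\frac8{105}$, we have
\[
T(\varphi)=\frac{105}8\int_0^14r^4\,dr=\frac{21}2 .
\]
For $r\le1$, the mass of $\varphi$ in $B_r$ is $m(r)=(35r^3-42r^5+15r^7)/8$. By Newton's theorem,
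\[
W(\varphi)=1+\int_0^1\frac{m(r)^2}{r^2}\,dr=1+\frac1{64}\left(245-420+\frac{938}3-\frac{1260}{11}+\frac{225}{13}\right)=\frac{700}{429}.
\]
Therefore
\begin{equation}\label{eq:one}
J(q)\le\frac{21}2+\frac{350}{429}\,q .
\end{equation}
Inequality \eqref{eq:copies} relies only on \eqref{eq:sub} and \eqref{eq:scaling}. With $N=3$ it gives
\[
J(q)\le3^{2/3}\,\frac{21}2+3^{-2/3}\,\frac{350}{429}\,q\le21.85+0.3923\,q,
\]
which is \eqref{eq:three}.

\section{An elementary inequality}

\begin{lemma}\label{le:AB}
Let $s_1,s_2,v_1,v_2>0$ with $s_1+s_2=v_1+v_2=1$, and let $\gamma=2^{2/3}$. Then the quantities in \eqref{eq:AB} satisfy $A+\gamma B\ge1+\gamma$.
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
A\ge\big(s_1^{3/5}+s_2^{3/5}\big)^{5/3},\qquad B\ge\big(s_1^{3/2}+s_2^{3/2}\big)^{4/3}.
\]
Let $s=\min\{s_1,s_2\}$ and $z=2\sqrt{s_1s_2}\in(0,1]$.

{\bf Case 1: $z\le1/2$.} Then $s\le(2-\sqrt3)/4<0.067$, so $s^{-2/5}>2.92$. Hence
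\[
A\ge(1+s^{3/5}-s)^{5/3}\ge1+\tfrac53(s^{3/5}-s)\ge1+3.2\,s,\qquad B\ge(1-s)^2\ge1-2s .
\]
The claim follows because $2\gamma<3.2$.

{\bf Case 2: $z\ge1/2$.} The power mean inequality gives
\[
A\ge2^{-1/3}\big(\sqrt{s_1}+\sqrt{s_2}\big)^2=\gamma\,\frac{1+z}2 .
\]
Moreover $\big(s_1^{3/2}+s_2^{3/2}\big)^2=P(z)$, where $P(z)=1-\frac34z^2+\frac14z^3$. Thus $A+\gamma B\ge\gamma g(z)$ with
\[
g(z)=\frac{1+z}2+P(z)^{2/3}.
\]
On $[0,1]$ the polynomial $P$ is positive and concave, so $g$ is concave. At the endpoints,
\[
g(1)=1+\frac1\gamma<1.63,\qquad g(\tfrac12)=\frac34+\left(\frac{27}{32}\right)^{2/3}>1.64 .
\]
Hence $g\ge1+1/\gamma$ on $[1/2,1]$.
\end{proof}

\section{Continuity of minimizers}\label{app:cont}

\begin{lemma}
Every $q$-minimizer $u$ in $\R^3$ is H\"older continuous.
\end{lemma}

\begin{proof}
We use harmonic replacement, as in \cite{AC}. Constants may depend on $q$ and $u$, but not on the ball $B_r=B_r(x)$. Let $z$ be harmonic in $B_r$ and equal to $u$ outside, and let
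\[
\delta^2=\int|\nabla(u-z)|^2=T(u)-T(z)\le T(u).
\]
The Poincar\'e inequality gives $\|u-z\|_2\le r\delta$. Also $\|u\|_{L^2(B_r)}\le Cr$, because $u\in L^6$. Hence $\|u^2-z^2\|_1\le Cr^2\delta$.

By Hardy's inequality, the Coulomb potential of $f^2$ is bounded by $2\|f\|_2\|\nabla f\|_2$. It follows that
\[
|M(z)-1|+|W(z)-W(u)|\le Cr^2\delta .
\]
Since $V(z)\le1+r^3$, rescaling $z$ to a competitor gives, for small $r$,
\[
J(q)\le(1+r^3)^{2/3}\left(\frac{T(z)}{M(z)}+\frac q2\,\frac{W(z)}{M(z)^2}\right)\le J(q)-\delta^2+C(r^3+r^2\delta).
\]
Thus $\delta^2\le Cr^3$. As $|\nabla z|^2$ is subharmonic in $B_r$,
\[
\int_{B_{r/4}}|\nabla u|^2\le\frac2{4^3}\int_{B_r}|\nabla u|^2+Cr^3 .
\]
So $h(r)=r^{-2}\int_{B_r}|\nabla u|^2$ satisfies $h(r/4)\le\frac12h(r)+Cr$. It is therefore bounded for small $r$, uniformly in $x$. By Morrey's lemma \cite[Theorem 7.19]{GT}, $u\in C^{0,1/2}$.
\end{proof}

\begin{thebibliography}{99}

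\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem{CG} O. Chodosh and M. Gianocca, No compromise in the liquid drop model, arXiv:2608.11517.

\bibitem{FKN} R. L. Frank, R. Killip and P. T. Nam, Nonexistence of large nuclei in the liquid drop model, \emph{Lett. Math. Phys.} 106 (2016), 1033--1036.

\bibitem{FL} R. L. Frank and E. H. Lieb, A compactness lemma and its application to the existence of minimizers for the liquid drop model, \emph{SIAM J. Math. Anal.} 47 (2015), 4436--4450.

\bibitem{FN} R. L. Frank and P. T. Nam, Existence and nonexistence in the liquid drop model, \emph{Calc. Var. Partial Differential Equations} 60 (2021), 223.

\bibitem{FNV} R. L. Frank, P. T. Nam and H. Van Den Bosch, The ionization conjecture in Thomas--Fermi--Dirac--von Weizs\"acker theory, \emph{Comm. Pure Appl. Math.} 71 (2018), 577--614.

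\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HP} A. Henrot and M. Pierre, \emph{Shape Variation and Optimization}, European Mathematical Society, 2018.

\bibitem{KMN} H. Kn\"upfer, C. B. Muratov and M. Novaga, Low density phases in a uniformly charged liquid, \emph{Comm. Math. Phys.} 345 (2016), 141--183.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

\bibitem{LO} J. Lu and F. Otto, Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model, \emph{Comm. Pure Appl. Math.} 67 (2014), 1605--1617.

\bibitem{MMoR} D. Mazzoleni, R. Moraschi and B. Ruffini, Nonexistence for screened Hartree energies, arXiv:2606.16503.

\bibitem{MMuR} D. Mazzoleni, C. B. Muratov and B. Ruffini, An optimal design problem for a charge qubit, \emph{Comm. Partial Differential Equations} 50 (2025), 1029--1073.

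\bibitem{MPR} D. Mazzoleni, A. Pratelli and B. Ruffini, Some remarks on nonexistence in the Gamow liquid drop model, arXiv:2610.16306.

\bibitem{T} I. Topaloglu, Minimality and stability of the ball for the charge-qubit energy, arXiv:2610.27218.

\end{thebibliography}

\end{document}
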